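\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Flb}{\overline{\mathbb{F}}_l}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_l}
\newcommand{\Zlb}{\overline{\mathbb{Z}}_l}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ec}{\mathcal{E}}
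\newcommand{\Oc}{\mathcal{O}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scon}{\mathrm{sc}}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}

\title[Cuspidal representations modulo $l$]{Cuspidal representations modulo $l$ that occur in no cuspidal reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $l$ and $p$ be distinct primes. We show that an irreducible cuspidal mod $l$ representation of a finite reductive group of characteristic $p$ need not be a constituent of the reduction of any cuspidal representation in characteristic zero, however large $l$ is compared with the root datum. This answers a question of Cotner. The failure can be almost total: if $n$ is odd and $l$ is a large prime dividing $q+1$, then $GU_n(q)$ has a cuspidal mod $l$ representation that occurs only in characters whose cuspidal support has relative semisimple rank at most one. We obtain examples in all but finitely many absolutely simple types other than split type $A$, both for finite groups and for unramified $p$-adic groups.
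\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a reductive group over a finite or local field of residue characteristic $p$, reduction modulo a prime $l\neq p$ takes cuspidal representations to cuspidal representations. For $GL_n$ there is a strong converse: every irreducible cuspidal $\Flb$-representation lifts to a cuspidal representation in characteristic zero (see \cite{James} for finite fields and \cite{Vigneras} for local fields). Lifts need not exist for other groups; see for instance \cite{Kurinczuk} and \cite{MS}. But to deduce a statement modulo $l$ from one in characteristic zero, it is often enough to know that the given cuspidal representation is a \emph{constituent} of the reduction of a cuspidal representation. Cotner asks in \cite{Cotner} Question~2.10.4 whether this always holds for finite reductive groups once $l$ exceeds a constant depending only on the root datum. In this article we show that it does not, and that the nearest representation in characteristic zero can be arbitrarily far from cuspidal.

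The distance is measured as follows. Let $G$ be the group of rational points of a connected reductive group over $\FF_q$. The \textbf{corank} of an irreducible representation of $G$ is the relative semisimple rank of $G$ minus that of its cuspidal support, so that corank zero means cuspidal. If $\varphi$ is an irreducible Brauer character of $G$, put
\[
\delta(\varphi)=\min\{\cork(\chi) : \text{$\chi$ is irreducible and $\varphi$ occurs in its reduction}\}.
\]
The question is whether $\delta(\varphi)=0$ for every cuspidal $\varphi$.

Take $G=GU_n(q)$, and suppose that $l>n$ divides $q+1$. The irreducible Brauer characters $\varphi_\lambda$ in the unipotent blocks are labelled by the partitions $\lambda$ of $n$. By a theorem of Geck, Hiss and Malle, $\varphi_\lambda$ is cuspidal exactly when each of $1,2,\ldots,\lambda_1$ is a part of $\lambda$. Write $o(\lambda)$ for the number of odd parts of $\lambda$.

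\begin{theorem*}
There is a constant $c_n$ such that, if $l>c_n$ divides $q+1$, then
\[
\delta(\varphi_\lambda)\geq\frac{n-o(\lambda)(\lambda_1+1)}{2}
\]
for every partition $\lambda$ of $n$. If $\lambda=(2^a,1^b)$, then $\delta(\varphi_\lambda)=\max(0,a-b)$.
\end{theorem*}

We prove this as Theorem~\ref{thm:main}. Taking $\lambda=(2,2,1)$ answers Cotner's question in the negative, for the root datum of $GL_5$. More generally, $GU_{2a+1}(q)$ has relative rank $a$, and its cuspidal Brauer character $\varphi_{(2^a,1)}$ occurs only in characters of corank $a$ or $a-1$. There are many examples: for $n\geq16$, at least $2^{\sqrt n/2-3}$ of the cuspidal $\varphi_\lambda$ occur in no cuspidal reduction (Corollary~\ref{cor:count}).

The examples propagate to other groups (Theorem~\ref{thm:types} and Corollary~\ref{cor:padic}):

\begin{corollary*}
Fix one of the types
\begin{equation}\label{eq:types}
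\begin{gathered}
{}^2A_r\ (r\geq4),\qquad B_r,\ C_r\ (r\geq5),\qquad D_r\ (r\geq6),\\
{}^2D_r\ (r=5\text{ or }r\geq7),\qquad {}^2E_6,\qquad E_7,\qquad E_8.
\end{gathered}
\end{equation}
For every sufficiently large prime $l$, there are infinitely many $q$ with the following property. Every connected reductive group of this type over $\FF_q$, and every unramified group of this type over a local field with residue field $\FF_q$, has an irreducible cuspidal $\Flb$-representation that is not a constituent of the reduction of any irreducible cuspidal $\Qlb$-representation.
\end{corollary*}

Apart from split type $A$, only finitely many types are missing from \eqref{eq:types}. We make no claim about them, and we do not make $c_n$ explicit. None of our examples is supercuspidal, since a constituent of the reduction of a non-cuspidal representation is a subquotient of a properly induced one.

To show that $\varphi$ does not occur in the reduction of $\chi$, it suffices to find an exact functor that kills $\chi$ but not $\varphi$. Our functors are represented by projective modules whose unipotent parts are alternating sums of Deligne--Lusztig characters. The use of these sums to bound decomposition numbers is due to Dudas and Malle \cite{DudasMalle}, who conjectured that they come from projective modules; Eteve \cite{Eteve} proved the conjecture. We take the sum over a well-chosen Young subgroup, usually not stable under Frobenius, and identify it with a generating function for colourings. Each colouring that contributes has exactly $o(\lambda)$ colours of odd multiplicity. On the other hand, the Jacobi--Trudi identity shows that a large cuspidal support requires many such colours. Comparing the two gives the inequality.

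The closest earlier work is \cite{DudasMalle}, which computes decomposition matrices of unitary groups for $n\leq10$; our smallest example could also be extracted from those calculations. In a similar spirit, Dudas \cite{Dudas} used decomposition numbers to show that mod $l$ supercuspidal support need not be unique, and Dat \cite{Dat} carried that example over to a $p$-adic group.

Section~\ref{sec:prelim} contains the definitions and the behaviour of $\delta$ under isogenies. Section~\ref{sec:unitary} recalls the character theory of $GU_n(q)$ in the language of symmetric functions. In section~\ref{sec:projective} we compute the projective characters that we need, and in section~\ref{sec:main} we prove the main theorem. Section~\ref{sec:other} treats other finite reductive groups and $p$-adic groups.

\section{Cuspidality and reduction}\label{sec:prelim}

\subsection{Definitions}

Let $q$ be a power of $p$ and let $l\neq p$ be a prime. Bold letters denote algebraic groups over $\FF_q$, with Frobenius endomorphism $F$, and the corresponding plain letters denote their groups of rational points. Let $\bG$ be connected and reductive. Our reference for Deligne--Lusztig theory is \cite{DigneMichel}. A \textbf{split} Levi subgroup is an $F$-stable Levi factor $\bM$ of an $F$-stable parabolic subgroup $\bP$. The corank of $\bM$, or of $\bP$, is the $\FF_q$-rank of $Z(\bM)^\circ$ minus that of $Z(\bG)^\circ$. We write $U_P$ for the group of rational points of the unipotent radical of $\bP$.

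If $f$ is a class function on $G$, let $f^\circ$ be the function that agrees with $f$ on $l$-regular elements and vanishes elsewhere. We extend Brauer characters by zero in the same way. A \textbf{projective character} is the character of a finitely generated projective $\Zlb[G]$-module. It vanishes on $l$-singular elements. If $\Phi$ is the character of the projective cover of an irreducible Brauer character $\varphi$, then $\langle\Phi,\chi\rangle$ is the multiplicity of $\varphi$ in $\chi^\circ$.

\begin{definition}
If $V$ is an irreducible representation of $G$ over $\Qlb$ or $\Flb$, then $\cork(V)$ is the largest corank of an $F$-stable parabolic subgroup $\bP$ with $V^{U_P}\neq0$. We call $V$ \textbf{cuspidal} if $\cork(V)=0$. If $\varphi$ is an irreducible Brauer character, then $\delta(\varphi)$ is the least corank of an ordinary irreducible character $\chi$ such that $\varphi$ occurs in $\chi^\circ$.
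\end{definition}

By Harish-Chandra theory, $\cork(V)$ is the corank of the Levi subgroup in the cuspidal support of $V$. So this agrees with the definition in the introduction.

If $s$ is a semisimple element of order prime to $l$ in the dual group $G^*$, let $\Ec_l(G,s)$ be the union of the rational Lusztig series of the elements $st$, where $t$ runs over the $l$-elements of $C_{G^*}(s)$. This is a union of $l$-blocks, by \cite{BroueMichel}. The blocks in $\Ec_l(G,1)$ are the \textbf{unipotent} blocks.

\subsection{Isogenies}

Let $\bG_{\ad}$ be the adjoint group of $\bG$, and let $\bG_{\scon}$ be the simply connected cover of its derived group.

\begin{lemma}\label{lem:isogeny}
Suppose that $l$ does not divide the order of the centre of $\bG_{\scon}$. Let $\varphi$ be an irreducible Brauer character of $G_{\ad}$, and let $\varphi_1$ be an irreducible constituent of its pullback to $G$. Then $\cork(\varphi_1)=\cork(\varphi)$ and $\delta(\varphi_1)=\delta(\varphi)$.
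\end{lemma}

\begin{proof}
Let $\varphi_0$ be an irreducible constituent of the pullback of $\varphi_1$ to $G_{\scon}$. It is enough to compare $\varphi_0$ with $\varphi_1$, as the same argument for $\bG_{\ad}$ compares $\varphi_0$ with $\varphi$.

The image $N$ of $G_{\scon}$ in $G$ is normal, and the kernel is central of order prime to $l$. The map $G_{\scon}\to G$ identifies the subgroups $U_P$ of the two groups, and conjugation by $G$ permutes these subgroups and preserves coranks. By Clifford's theorem, an irreducible representation of $G$ therefore has the same corank as each constituent of its pullback to $G_{\scon}$. This shows that $\cork(\varphi_0)=\cork(\varphi_1)$ and that $\delta(\varphi_0)\leq\delta(\varphi_1)$.

Conversely, let $\chi_0$ be an irreducible character of $G_{\scon}$ whose reduction contains $\varphi_0$. The kernel of $G_{\scon}\to N$ acts trivially in $\varphi_0$, and hence in $\chi_0$. By Frobenius reciprocity, $\varphi_1$ occurs in the reduction of $\Ind_N^G\chi_0$. Every irreducible constituent of this induced character has the same corank as $\chi_0$, and so $\delta(\varphi_1)\leq\delta(\varphi_0)$.
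\end{proof}

\section{Finite unitary groups}\label{sec:unitary}

From now until the end of section~\ref{sec:main}, we write $G_n=GU_n(q)$ and suppose that $l$ is odd, that $l>n$, and that $l$ divides $q+1$.

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions over $\QQ$ in variables $x_1,x_2,\ldots$. As in \cite{Macdonald} Chapter~I, we write $p_\mu$, $h_\mu$, $m_\mu$ and $s_\mu$ for the power sum, complete, monomial and Schur bases. For the usual inner product, the $s_\mu$ are orthonormal and the $h_\mu$ are dual to the $m_\mu$. We write $\preceq$ for the dominance order; then $m_\mu-s_\mu$ is a linear combination of the $s_\nu$ with $\nu\prec\mu$.

Removing dominoes from a partition $\nu$ for as long as possible leaves its \textbf{$2$-core}, which is a staircase $\Delta_t=(t,t-1,\ldots,1)$ for some $t\geq0$. The number of dominoes removed is the \textbf{weight} $w(\nu)$.

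\begin{lemma}\label{lem:JT}
Suppose that $\nu$ has $2$-core $\Delta_t$, and that $h_\mu$ has non-zero coefficient in $s_\nu$. Then
\[
|\Delta_t|\leq o(\mu)(\mu_1+1).
\]
\end{lemma}

\begin{proof}
We may assume that $t\geq1$. Let $N$ be at least the number of parts of $\nu$. By the Jacobi--Trudi identity $s_\nu=\det(h_{\nu_i-i+j})_{i,j\leq N}$, there is a permutation $\sigma\in S_N$ such that the integers $\nu_i-i+\sigma(i)$ are non-negative and the non-zero ones are the parts of $\mu$. Taking $i=1$ gives $\mu_1\geq\nu_1\geq t$.

The $i$th of these integers is odd when exactly one of $\nu_i-i$ and $\sigma(i)$ is odd. Hence $o(\mu)\geq|d(\nu)|$, where
\[
d(\nu)=\#\{i\leq N:\nu_i-i\text{ is odd}\}-\#\{i\leq N: i\text{ is odd}\}.
\]
This number does not depend on $N$. Removing a domino lowers one element of the set $\{\nu_i-i\}$ by two, so $d(\nu)=d(\Delta_t)$. For $\Delta_t$ we may take $N=t$, and the integers $t+1-2i$ all have the parity of $t+1$. Thus $|d(\Delta_t)|=\lceil t/2\rceil$, and
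\[
|\Delta_t|=\frac t2(t+1)\leq o(\mu)(\mu_1+1).\qedhere
\]
\end{proof}

\subsection{Ordinary characters}

Let $X$ be the set of characters of $l$-power order of the cyclic group $G_1$. Then $|X|\geq l>n$. An \textbf{$X$-partition} of $n$ is a family of partitions $\bnu=(\bnu(\zeta))_{\zeta\in X}$ whose sizes add up to $n$.

For $k\geq1$, let $T_k$ be the group of $x\in\overline{\FF}_q^{\times}$ with $x^{(-q)^k}=x$, and let $N_k:T_k\to T_1=G_1$ be the norm $x\mapsto\prod_{i=0}^{k-1}x^{(-q)^i}$. The maximal tori of $G_n$ are, up to conjugacy, the products $T_\mu=\prod_iT_{\mu_i}$ for partitions $\mu$ of $n$. An $X$-partition $\bmu$ of $n$ gives a maximal torus $T_{\bmu}=\prod_\zeta T_{\bmu(\zeta)}$ and a character $\theta_{\bmu}$ of it, equal to $\zeta\circ N_k$ on each factor $T_k$ of $T_{\bmu(\zeta)}$. Define a linear map $\iota$ from the degree $n$ part of $\Lambda^{\otimes X}$ to class functions on $G_n$ by
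\[
\iota\Big(\bigotimes_\zeta p_{\bmu(\zeta)}\Big)=R_{T_{\bmu}}^{G_n}(\theta_{\bmu}).
\]
We identify $\Lambda$ with the tensor factor indexed by the trivial character.

The eigenvalues of an $l$-element of the dual group $GU_n(q)$ are permuted by $x\mapsto x^{-q}$. As $-q\equiv1\bmod l$, the orbits have $l$-power length, and so have length one because $l>n$. So these eigenvalues lie in $G_1$. The results of Lusztig and Srinivasan \cite{LS} therefore take the following form.

\begin{theorem}\label{thm:LS}
The map $\iota$ preserves inner products. For each $X$-partition $\bnu$ of $n$ there is a sign such that
\[
\chi_{\bnu}=\pm\iota\Big(\bigotimes_\zeta s_{\bnu(\zeta)}\Big)
\]
is an irreducible character, and $\bnu\mapsto\chi_{\bnu}$ is a bijection onto $\Ec_l(G_n,1)$. The unipotent characters are the $\rho_\nu=\pm\iota(s_\nu)$, for partitions $\nu$ of $n$. \qed
\end{theorem}

Here $\rho_{(n)}$ is the trivial character and $\rho_{(1^n)}$ is the Steinberg character. The next lemma is well known.

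\begin{lemma}\label{lem:corank}
The corank of $\chi_{\bnu}$ is $\sum_\zeta w(\bnu(\zeta))$.
\end{lemma}

\begin{proof}
Call the sum $r$, and let $\bka(\zeta)$ be the $2$-core of $\bnu(\zeta)$. A staircase has no hooks of even length, so by the Murnaghan--Nakayama rule its Schur function is a polynomial in the odd power sums. Thus the character $\chi_{\bka}$ of $G_{n-2r}$ is a linear combination of Deligne--Lusztig characters of tori $T_\mu$ for which all parts of $\mu$ are odd. These tori are anisotropic, so the Mackey formula shows that $\chi_{\bka}$ is cuspidal.

The group $M=T_2^r\times G_{n-2r}$ is a split Levi subgroup of corank $r$. Let $\theta$ be a character of $T_2^r$ having $w(\bnu(\zeta))$ components equal to $\zeta\circ N_2$, for each $\zeta$. By transitivity of induction,
\[
R_M^{G_n}(\theta\otimes\chi_{\bka})=\pm\iota\Big(\bigotimes_\zeta p_2^{w(\bnu(\zeta))}s_{\bka(\zeta)}\Big).
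\]
If $\nu$ has $2$-core $\kappa$, then the coefficient of $s_\nu$ in $p_2^{w(\nu)}s_\kappa$ is the sum of $(-1)^v$ over all ways of building $\nu$ from $\kappa$ by adding dominoes, where $v$ is the number of vertical dominoes used. Modulo two, $v$ is the number of boxes of $\nu/\kappa$ in even-numbered rows. So there is no cancellation, and $\chi_{\bnu}$ has cuspidal support $(M,\theta\otimes\chi_{\bka})$.
\end{proof}

\subsection{Brauer characters}

The \textbf{unipotent part} of a virtual character is its orthogonal projection onto the span of the unipotent characters. If $\Phi$ is a projective character of $G_n$, let $g(\Phi)\in\Lambda$ be the element of degree $n$ for which $\iota(g(\Phi))$ is the unipotent part of $\Phi$.

\begin{lemma}\label{lem:pairing}
For every projective character $\Phi$ and every $X$-partition $\bnu$ of $n$,
\[
\langle\Phi,\chi_{\bnu}\rangle=\Big|\Big\langle g(\Phi),\prod_\zeta s_{\bnu(\zeta)}\Big\rangle\Big|.
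\]
\end{lemma}

\begin{proof}
If $\theta$ has $l$-power order, then $R_T^{G_n}(\theta)^\circ=R_T^{G_n}(1)^\circ$ by the Deligne--Lusztig character formula. Hence $\chi_{\bnu}^\circ=\pm\iota(\prod_\zeta s_{\bnu(\zeta)})^\circ$, the product being taken in $\Lambda$. Now use that $\Phi=\Phi^\circ$, that $\iota$ preserves inner products, and that the left hand side is non-negative.
\end{proof}

We need two further results. The first is due to Geck \cite{Geck}, and the second to Geck, Hiss and Malle \cite{GHM1}, \cite{GHM2}.

\begin{theorem}\label{thm:GHM}
The irreducible Brauer characters in the unipotent blocks of $G_n$ may be labelled $\varphi_\lambda$, for partitions $\lambda$ of $n$, so that the following hold. Let $\Phi_\lambda$ be the character of the projective cover of $\varphi_\lambda$.
\begin{enumerate}
\item We have $\langle\Phi_\lambda,\rho_\lambda\rangle=1$, and $\langle\Phi_\lambda,\rho_\nu\rangle=0$ unless $\nu\leq\lambda$ in the lexicographic order.
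\item The character $\varphi_\lambda$ is cuspidal if and only if the conjugate of $\lambda$ has distinct parts; that is, if and only if each of $1,\ldots,\lambda_1$ is a part of $\lambda$. \qed
\end{enumerate}
\end{theorem}

\section{Projective characters}\label{sec:projective}

\subsection{Alternating sums}

The Weyl group of $GU_n$ is $S_n$, on which $F$ acts as conjugation by the longest element $w_0:i\mapsto n+1-i$. For $\sigma\in S_n$, let $p_\sigma$ be the power sum function attached to the cycle type of $\sigma$. The maximal torus obtained by twisting a maximally split torus by $y\in S_n$ is $T_\mu$, where $\mu$ is the cycle type of $yw_0$. So the Deligne--Lusztig character attached to $y$ and the trivial character is
\[
R_y=\iota(p_{yw_0}).
\]

Dudas and Malle \cite{DudasMalle} attach to each element $w$ of the Weyl group the Alvis--Curtis dual of the intersection cohomology of the closure of its Deligne--Lusztig variety. They conjectured that, for large $l$, this is up to sign the unipotent part of a projective character, and Eteve proved it using tilting sheaves. We only need the case in which $w$ is the longest element of a standard parabolic subgroup, where the Kazhdan--Lusztig polynomials involved all equal $1$.

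\begin{theorem}[Eteve \cite{Eteve}]\label{thm:Eteve}
There is a constant $c_n$, independent of $q$, such that the following holds if $l>c_n$. For every standard parabolic subgroup $W'\subset S_n$, not necessarily $F$-stable, the virtual character
\[
\sum_{y\in W'}\sgn(y)R_y
\]
is, up to sign, the unipotent part of a projective character of $G_n$. \qed
\end{theorem}

We fix such a constant, with $c_n\geq\max(n,2)$.

\subsection{Colourings}

Let $\lambda$ be a partition of $n$. For $j\geq0$, let $e_j$ be the number of parts $k$ of $\lambda$ with $k>j$ and $k\equiv j+1\bmod2$. Then $e_0=o(\lambda)$, and $e_{j-1}+e_j$ is the $j$th part $\lambda'_j$ of the conjugate partition. Summing over $j$ gives $n=e_0+2\sum_{j\geq1}e_j$. So we may cut $\{1,\ldots,n\}$ into consecutive, possibly empty, intervals
\[
\ldots,\ E_2^-,\ E_1^-,\ E_0,\ E_1^+,\ E_2^+,\ \ldots
\]
with $|E_0|=e_0$ and $|E_j^\pm|=e_j$. The permutation $w_0$ preserves $E_0$ and exchanges $E_j^+$ with $E_j^-$. Join these intervals in adjacent pairs:
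\[
I_1=E_0\cup E_1^+,\quad I_2=E_1^-\cup E_2^-,\quad I_3=E_2^+\cup E_3^+,\quad I_4=E_3^-\cup E_4^-,\quad\ldots.
\]
The $I_j$ are intervals that partition $\{1,\ldots,n\}$, and $|I_j|=\lambda'_j$.

\begin{definition}
Let $W_\lambda\subset S_n$ be the standard parabolic subgroup stabilising every $I_j$. Let $\Sigma(\lambda)$ be the set of partitions $\mu\preceq\lambda$ with $o(\mu)=o(\lambda)$.
\end{definition}

\begin{proposition}\label{prop:colourings}
There are integers $a_\mu\geq0$, with $a_\lambda>0$, such that
\[
\sum_{y\in W_\lambda}\sgn(y)p_{yw_0}=\pm\sum_{\mu\in\Sigma(\lambda)}a_\mu m_\mu.
\]
\end{proposition}

\begin{proof}
A \textbf{colouring} is a function $c$ from $\{1,\ldots,n\}$ to the positive integers. Its \textbf{content} is the partition formed by the sizes of its fibres, and we put $x^c=\prod_ix_{c(i)}$. Then $p_\sigma$ is the sum of $x^c$ over the colourings with $c\circ\sigma=c$. So the left hand side is
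\[
\sum_c\epsilon(c)x^c,\qquad\text{where}\qquad
\epsilon(c)=\sum_{\substack{y\in W_\lambda\\ c\circ y=c\circ w_0}}\sgn(y).
\]
Call $c$ \textbf{balanced} if it is injective on every $I_j$ and $c(E_j^+)=c(E_j^-)$ for every $j\geq1$. We claim that $\epsilon(c)=0$ unless $c$ is balanced, and that $\epsilon$ takes a single value $\pm1$ on the balanced colourings.

Suppose that $\epsilon(c)\neq0$. The elements $y$ in the sum form a coset of the stabiliser of $c$ in $W_\lambda$. This stabiliser cannot contain a transposition, so $c$ is injective on every $I_j$. As the sum is not empty, $I_j$ and $w_0I_j$ carry the same multiset of colours for each $j$. For $j=1$ we cancel the colours on $E_0$ and find that $E_1^+$ and $E_1^-$ carry the same colours. For $j=2$ we cancel these and find the same for $E_2^+$ and $E_2^-$. Continuing in this way shows that $c$ is balanced.

Now suppose that $c$ is balanced. Let $\tau$ be the involution that fixes $E_0$ pointwise and exchanges each point of $E_j^+$ with the point of $E_j^-$ of the same colour. Then $y=\tau w_0$ preserves $E_0$ and each $E_j^\pm$, so lies in $W_\lambda$, and $c\circ y=c\circ w_0$. It is the only such element, because $c$ has trivial stabiliser in $W_\lambda$. Therefore
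\[
\epsilon(c)=(-1)^{(n-e_0)/2}\sgn(w_0),
\]
which proves the claim.

Let $\mu$ be the content of a balanced colouring. Each colour is used an even number of times outside $E_0$, and at most once in $E_0$. So $o(\mu)=e_0=o(\lambda)$. Any $k$ colours together occupy at most $\min(k,\lambda'_j)$ points of $I_j$, so
\[
\mu_1+\ldots+\mu_k\leq\sum_j\min(k,\lambda'_j)=\lambda_1+\ldots+\lambda_k.
\]
Thus $\mu\in\Sigma(\lambda)$.

It remains to find a balanced colouring of content $\lambda$. Take one colour for each part of $\lambda$. If the part is $k$, use its colour once in each of $E_j^+$ and $E_j^-$ for the positive $j$ among $k-1,k-3,\ldots$, and once in $E_0$ if $k$ is odd. This colour is then used $k$ times, and by the definition of $e_j$ every interval is filled exactly. Consecutive values of $j$ receive colours from parts of opposite parity, so the colouring is injective on every $I_j$.
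\end{proof}

\subsection{Projective covers}

The sign of $g(\Phi)$ need not be the same for all summands $\Phi$ of a projective character. To pass to a summand we therefore realise each coefficient as a multiplicity.

\begin{proposition}\label{prop:support}
Suppose that $l>c_n$. Then $g(\Phi_\lambda)$ is a linear combination of the $m_\mu$ with $\mu\in\Sigma(\lambda)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Eteve} and Proposition~\ref{prop:colourings}, there is a projective character $\Psi$ with
\[
g(\Psi)=\pm\sum_{\mu\in\Sigma(\lambda)}a_\mu m_\mu,\qquad a_\lambda>0.
\]
So $\Psi$ contains $\rho_\lambda$, and contains $\rho_\nu$ only if $\nu\preceq\lambda$. Choose an indecomposable summand $\Phi_\nu$ of $\Psi$ that contains $\rho_\lambda$. By Theorem~\ref{thm:GHM} part~1 we have $\lambda\leq\nu$. Since $\Phi_\nu$ contains $\rho_\nu$, we also have $\nu\preceq\lambda$. Hence $\nu=\lambda$, and $\Psi-\Phi_\lambda$ is a character or zero.

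Let $\mu\notin\Sigma(\lambda)$ be a partition of $n$. As $|X|>n$, there is an $X$-partition $\bnu$ whose non-empty components are the one-row partitions $(\mu_1),(\mu_2),\ldots$. Then $\prod_\zeta s_{\bnu(\zeta)}=h_\mu$, and Lemma~\ref{lem:pairing} gives
\[
|\langle g(\Phi_\lambda),h_\mu\rangle|=\langle\Phi_\lambda,\chi_{\bnu}\rangle\leq\langle\Psi,\chi_{\bnu}\rangle=|\langle g(\Psi),h_\mu\rangle|=0.
\]
So the coefficient of $m_\mu$ in $g(\Phi_\lambda)$ is zero.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The bound}

\begin{theorem}\label{thm:main}
Suppose that $l>c_n$ divides $q+1$, and let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item We have $2\delta(\varphi_\lambda)\geq n-o(\lambda)(\lambda_1+1)$.
\item If $\lambda=(2^a,1^b)$, then $g(\Phi_\lambda)=\pm m_\lambda$ and $\delta(\varphi_\lambda)=\max(0,a-b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
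An irreducible character whose reduction contains $\varphi_\lambda$ lies in a unipotent block, so it is $\chi_{\bnu}$ for some $\bnu$. By Lemma~\ref{lem:pairing} and Proposition~\ref{prop:support}, there is some $\mu\in\Sigma(\lambda)$ such that $h_\mu$ has non-zero coefficient in $\prod_\zeta s_{\bnu(\zeta)}$. We may therefore divide the parts of $\mu$ among partitions $\bmu(\zeta)$ so that each $h_{\bmu(\zeta)}$ has non-zero coefficient in $s_{\bnu(\zeta)}$.

Let $\bka(\zeta)$ be the $2$-core of $\bnu(\zeta)$. Every part of $\mu$ is at most $\lambda_1$, so Lemmas~\ref{lem:corank} and~\ref{lem:JT} give
\[
n-2\cork(\chi_{\bnu})=\sum_\zeta|\bka(\zeta)|\leq\sum_\zeta o(\bmu(\zeta))(\lambda_1+1)=o(\lambda)(\lambda_1+1).
\]
This proves the first part.

Now let $\lambda=(2^a,1^b)$. An element of $\Sigma(\lambda)$ has all its parts at most $2$ and has $b$ odd parts, so it equals $\lambda$. Thus $g(\Phi_\lambda)$ is a multiple of $m_\lambda$, and the multiple is $\pm1$ because $\langle\Phi_\lambda,\rho_\lambda\rangle=1$. The first part gives $\delta(\varphi_\lambda)\geq a-b$.

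For the opposite inequality, let $j=\min(a,b)$. Choose $\bnu$ with $j$ components equal to $(2,1)$, with $a-j$ equal to $(2)$, and with $b-j$ equal to $(1)$; this is possible since $|X|>n$. Then
\[
\prod_\zeta s_{\bnu(\zeta)}=(h_2h_1-h_3)^jh_2^{a-j}h_1^{b-j},
\]
in which $h_\lambda$ has coefficient $1$. So $\varphi_\lambda$ occurs in $\chi_{\bnu}^\circ$, and $\chi_{\bnu}$ has corank $a-j=\max(0,a-b)$.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $n=2a+1\geq5$, and suppose that $l>c_n$ divides $q+1$. Then $\varphi_{(2^a,1)}$ is cuspidal, and every irreducible character of $GU_n(q)$ whose reduction contains it has cuspidal support on
\[
GL_1(q^2)^a\times GU_1(q)\qquad\text{or}\qquad GL_1(q^2)^{a-1}\times GU_3(q).
\]
In particular, \cite{Cotner} Question~2.10.4 has a negative answer.
\end{corollary}

\begin{proof}
Cuspidality is Theorem~\ref{thm:GHM} part~2. The characters in question have corank at least $a-1$, and the proof of Lemma~\ref{lem:corank} identifies their cuspidal supports. For the last statement, every prime $l>c_n$ divides $q+1$ for infinitely many primes $q$, by Dirichlet's theorem.
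\end{proof}

\begin{example}
Let $n=5$. As $m_{(2,2,1)}=s_{(2,2,1)}-2s_{(2,1^3)}+3s_{(1^5)}$, the unipotent part of $\Phi_{(2,2,1)}$ is
\[
\rho_{(2,2,1)}+2\rho_{(2,1^3)}+3\rho_{(1^5)}.
\]
The cuspidal $\chi_{\bnu}$ are those all of whose components are staircases. For these, $\prod_\zeta s_{\bnu(\zeta)}$ is $h_1^5$ or $h_2h_1^3-h_3h_1^2$. Neither involves $h_2^2h_1$.
\end{example}

\subsection{The number of examples}

\begin{corollary}\label{cor:count}
Suppose that $n\geq16$ and that $l>c_n$ divides $q+1$. Then there are at least $2^{\sqrt n/2-3}$ cuspidal $\varphi_\lambda$ with $\delta(\varphi_\lambda)>0$.
\end{corollary}

\begin{proof}
Let $k$ be the largest integer at most $\sqrt n$ with $k\equiv2n\bmod4$. Then $k$ is even and positive, $k>\sqrt n-4$, and $k(k+1)/2\equiv n\bmod2$. Let $A$ be any subset of $\{4,6,\ldots,k\}$. We have
\[
\frac{k(k+1)}2+\sum_{i\in A}i\leq\frac{3k^2}4+k-2<k^2\leq n.
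\]
So there is a partition $\lambda$ of $n$ whose parts are $1,2,\ldots,k$, the elements of $A$, and some further parts equal to $2$. Then $\varphi_\lambda$ is cuspidal, and $o(\lambda)(\lambda_1+1)=k(k+1)/2<n$, so $\delta(\varphi_\lambda)>0$. The $2^{k/2-1}$ choices of $A$ give distinct partitions.
\end{proof}

\section{Other groups}\label{sec:other}

\subsection{Jordan decomposition}

We return to a general connected reductive group $\bG$ and prime $l\neq p$. An $F$-stable Levi subgroup $\bL$ is \textbf{elliptic} if $Z(\bL)^\circ$ and $Z(\bG)^\circ$ have the same $\FF_q$-rank. An elliptic Levi subgroup is contained in no proper split Levi subgroup.

\begin{proposition}\label{prop:Jordan}
Suppose that $q>2$. Let $\bL\subset\bG$ be an elliptic Levi subgroup, with dual $\bL^*\subset\bG^*$, and suppose that there is a semisimple element $s\in L^*$ of order prime to $l$ with $C_{\bG^*}(s)=\bL^*$. Let $\varphi$ be a cuspidal irreducible Brauer character in a unipotent block of $L$. Then $G$ has a cuspidal irreducible Brauer character $\varphi'$ with $\delta(\varphi')\geq\delta(\varphi)$.
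\end{proposition}

\begin{proof}
The central element $s$ of $L^*$ determines a linear character $\hat s$ of $L$, trivial on unipotent elements, and multiplication by $\hat s$ takes $\Ec_l(L,1)$ to $\Ec_l(L,s)$. Bonnaf\'e and Rouquier (\cite{BR} Th\'eor\`eme~B$'$) show that Lusztig induction gives a Morita equivalence over $\Zlb$ between the sums of blocks $\Ec_l(L,s)$ and $\Ec_l(G,s)$. So, for a fixed sign $\varepsilon$, the map
\[
\Theta(f)=\varepsilon R_L^G(\hat sf)
\]
is a bijection from $\Ec_l(L,1)$ to $\Ec_l(G,s)$, is a bijection between the irreducible Brauer characters in these sets of blocks, and preserves decomposition numbers. Put $\varphi'=\Theta(\varphi)$.

Let $\bM$ be a proper split Levi subgroup of $\bG$. The Mackey formula, which holds for $q>2$ by \cite{BonnafeMichel}, writes ${}^*R_M^G\varphi'$ as a sum of terms
\[
\varepsilon R^M_{M\cap{}^xL}\,{}^*R^{{}^xL}_{M\cap{}^xL}\big({}^x(\hat s\varphi)\big)
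\]
with $x\in G$. Here $\bM\cap{}^x\bL$ is a split Levi subgroup of ${}^x\bL$, and it is proper because $\bL$ is elliptic. As $\varphi$ is cuspidal, every term vanishes. So $\varphi'$ is cuspidal.

It remains to show that $\cork(\Theta(\chi))\geq\cork(\chi)$ for $\chi\in\Ec_l(L,1)$. Let $(L_1,\chi_1)$ be the cuspidal support of $\chi$. Let $\bS$ be the maximal split subtorus of $Z(\bL_1)$, and put $\bM=C_\bG(\bS)$. This is a split Levi subgroup of $\bG$ of corank at least $\cork(\chi)$. All the constituents of $R_{L_1}^L\chi_1$ lie in the Lusztig series of $\chi$, so $\Theta$ takes them to distinct irreducible characters. Therefore $\Theta(\chi)$ is a constituent of
\[
\Theta(R_{L_1}^L\chi_1)=\varepsilon R_M^G\big(R_{L_1}^M(\hat s\chi_1)\big).
\]
By adjunction ${}^*R_M^G\Theta(\chi)\neq0$, which gives the inequality.
\end{proof}

\subsection{Simple types}

\begin{theorem}\label{thm:types}
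Fix a type in the list \eqref{eq:types}, of rank $r$, and put
\[
a=\max\left(2,\left\lfloor\frac{r-3}{2}\right\rfloor\right).
\]
Let $l>\max(c_{2a+1},r+1)$ be a prime and let $m\geq1$. Suppose that $l^m$ exactly divides $q+1$, and that $q$ is sufficiently large in terms of $r$ and $l^m$. If $\bG$ is a connected reductive group over $\FF_q$ whose adjoint group is absolutely simple of the given type, then $G$ has a cuspidal irreducible Brauer character $\varphi$ with
\[
\delta(\varphi)\geq a-1\geq1.
\]
\end{theorem}

\begin{proof}
The centre of $\bG_{\scon}$ has order at most $r+1$, so by Lemma~\ref{lem:isogeny} we may assume that $\bG$ is adjoint. Let $n=2a+1$.

We first construct an elliptic Levi subgroup $\bL$ with $\bL_{\ad}\cong PGU_n$. Frobenius acts on the character group of an $F$-stable maximal torus $\bT$ as $q\sigma$, where $\sigma$ lies in the coset of the Weyl group determined by the type. Every element of that coset arises for some $\bT$. The coset contains $-1$ for all the types in \eqref{eq:types} other than $D_r$ with $r$ odd and ${}^2D_r$ with $r$ even. When it contains $-1$, take $\sigma=-1$ and choose a subdiagram of type $A_{n-1}$ in the Dynkin diagram.

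In the two remaining cases we have $r\geq7$, so $n\leq r-2$. Write the roots as $\pm v_i\pm v_j$, and define $\sigma$ by
\[
v_i\mapsto-v_i\quad(i\leq r-2),\qquad v_{r-1}\mapsto v_r,\qquad v_r\mapsto-v_{r-1}.
\]
This signed permutation has $r-1$ sign changes, so it lies in the required coset. Choose the subsystem of type $A_{n-1}$ consisting of the roots $v_i-v_j$ with $i,j\leq n$.

In all cases, let $\bL\supset\bT$ be the Levi subgroup with the chosen root system. Since $\sigma$ acts on its roots as $-1$, it is $F$-stable and $\bL_{\ad}\cong PGU_n$. Since $1$ is not an eigenvalue of $\sigma$, it is elliptic.

The Brauer character $\varphi_{(2^a,1)}$ occurs in the reduction of a unipotent character of $GU_n(q)$, so it factors through $PGU_n(q)$. Let $\varphi_L$ be an irreducible constituent of its pullback to $L$. Unipotent characters pull back to unipotent characters, so $\varphi_L$ lies in a unipotent block. By Theorems~\ref{thm:GHM} and~\ref{thm:main}, and Lemma~\ref{lem:isogeny} applied to $GU_n$ and to $\bL$, it is cuspidal and $\delta(\varphi_L)=a-1$. If $\bL=\bG$ we are done.

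Otherwise it suffices to find an element $s$ as in Proposition~\ref{prop:Jordan}. Let $\bZ=Z(\bL^*)^\circ$, of dimension $k\geq1$. The order of $Z$ is a product of factors $q+1$ and $q^2+1$, and $l$ does not divide $q^2+1$. So $Z$ has at least $q^k/l^{mk}$ elements of order prime to $l$.

As $\bG^*$ is simply connected, its semisimple elements have connected centralisers. Hence $s\in Z$ has centraliser $\bL^*$ unless $\alpha(s)=1$ for some root $\alpha$ of $\bG^*$ that is not a root of $\bL^*$. In that case, since $F(s)=s$, the element $s$ lies in the common kernel $\bZ_\alpha\subset\bZ$ of the roots in the $\sigma$-orbit of $\alpha$. The group $\bZ_\alpha$ is $F$-stable, has dimension less than $k$, and has a number of components bounded in terms of $r$. So at most $C(q+1)^{k-1}$ elements of $Z$ are excluded, where $C$ depends only on $r$. For large $q$ this is less than $q^k/l^{mk}$, and a suitable $s$ exists.
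\end{proof}

For given $l$ and $m$, infinitely many primes $q$ satisfy the hypotheses, by Dirichlet's theorem.

\begin{remark}
The phenomenon is not confined to primes dividing $q+1$. Let $e>1$ be odd, and suppose that $l>c_n$ divides $q^e+1$. Then $GU_n(q^e)$ is an elliptic Levi subgroup of $GU_{ne}(q)$. Its dual is the centraliser of any scalar $s\in GU_1(q^e)$ that lies in no $GU_1(q^d)$ for a proper divisor $d$ of $e$. If $q$ is large compared with $e$ and the $l$-part of $q^e+1$, then counting shows that $s$ may be taken of order prime to $l$. So Proposition~\ref{prop:Jordan} transfers the examples of section~\ref{sec:main} to $GU_{ne}(q)$.
\end{remark}

\subsection{$p$-adic groups}

Let $K$ be a non-archimedean local field with ring of integers $\Oc_K$, uniformiser $\varpi$ and residue field $\FF_q$. Let $\bH$ be a reductive group scheme over $\Oc_K$ with connected fibres, and let $\bG$ be its special fibre. Put $H=\bH(K)$ and $H_0=\bH(\Oc_K)$, and let $H_1$ be the kernel of the surjection $H_0\to G$. It is a pro-$p$ group.

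The corank of an irreducible smooth representation of $H$ is the largest corank of a parabolic $K$-subgroup for which the Jacquet module is non-zero. An irreducible $\Qlb$-representation is \textbf{integral} if it has an $H$-stable lattice. The reduction of such a lattice has finite length, and its semisimplification does not depend on the lattice (\cite{Vigneras} II.5.11).

\begin{proposition}\label{prop:padic}
Let $\varphi$ be a cuspidal irreducible Brauer character of $G$. There is an irreducible cuspidal $\Flb$-representation $\pi$ of $H$ such that every integral irreducible $\Qlb$-representation whose reduction contains $\pi$ has corank at least $\delta(\varphi)$.
\end{proposition}

\begin{proof}
The construction of $\pi$ is the usual one in depth zero. Let $\bS$ be a maximal split torus of $\bH$ over $\Oc_K$. Let $\Gamma$ be the group of elements $\xi(\varpi)$, where $\xi$ runs over the cocharacters of $\bS$ that are central in $\bH$. Regard a representation $V$ affording $\varphi$ as a representation of $H_0\Gamma=H_0\times\Gamma$, trivial on $H_1\Gamma$, and put
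\[
\pi=\cInd_{H_0\Gamma}^HV.
\]
By the Cartan decomposition, each double coset of $H_0\Gamma$ other than the identity one contains an element $g=\xi(\varpi)$ with $\xi$ not central. The image of $H_0\cap gH_1g^{-1}$ in $G$ then contains $U_P$ for a proper $F$-stable parabolic subgroup $\bP$. As $V$ is cuspidal, this double coset supports no non-zero $H_1$-fixed vector. Hence $\pi^{H_1}=V$.

Any non-zero subrepresentation $\pi'$ of $\pi$ maps onto $V$ by evaluation at the identity. Since $H_1$ is pro-$p$, it follows that $(\pi')^{H_1}\neq0$. So $\pi'$ contains $V$ and equals $\pi$. Thus $\pi$ is irreducible. It has a non-zero matrix coefficient that is compactly supported modulo the centre, so it is cuspidal (\cite{Vigneras} II.2.7).

Suppose that $\pi$ occurs in the reduction of an integral irreducible representation $\Pi$. Taking $H_1$-invariants is exact and commutes with reduction. So $\Pi^{H_1}$ contains an irreducible representation $\chi$ of $G$ whose reduction contains $\varphi$. There is then an $F$-stable parabolic subgroup $\bP$ of corank at least $\delta(\varphi)$ with $(\Pi^{H_1})^{U_P}\neq0$. Lift $\bP$ to a parabolic subgroup of $\bH$. Its generic fibre has the same corank; let $N$ be the group of $K$-points of its unipotent radical. By \cite{MoyPrasad} Proposition~6.7, the natural map
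\[
(\Pi^{H_1})^{U_P}\longrightarrow\Pi_N
\]
to the Jacquet module is injective. So $\Pi_N\neq0$, as required.
\end{proof}

Combining this with Corollary~\ref{cor:odd} and Theorem~\ref{thm:types}, we obtain:

\begin{corollary}\label{cor:padic}
\begin{enumerate}
\item Let $H$ be an unramified unitary group over $K$ in $n=2a+1\geq5$ variables, and suppose that $l>c_n$ divides $q+1$. Then $H$ has an irreducible cuspidal $\Flb$-representation that occurs only in the reductions of irreducible representations of corank $a$ or $a-1$.
\item Suppose that $\bG$, $l$ and $q$ satisfy the hypotheses of Theorem~\ref{thm:types}. Then $H$ has an irreducible cuspidal $\Flb$-representation that occurs in the reduction of no integral irreducible cuspidal $\Qlb$-representation. \qed
\end{enumerate}
\end{corollary}

\end{document}
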